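\documentclass{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\vdw}{vdW}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{Refuting Linear CNF Formulas Requires Doubly Exponential Size in
Resolution and Polynomial Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A CNF formula is \emph{linear} if any two of its clauses share at most one
variable. Unsatisfiable linear $k$-CNF formulas with $2^{O(k)}$ clauses exist.
Does any linear $k$-CNF formula have a resolution refutation of comparable
size? In 2010 Scheder showed that tree-like refutations must be doubly
exponential in $k$, leaving the case of general resolution open. We settle this
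case: for large $k$, every resolution refutation of every linear $k$-CNF
formula has size at least $2^{2^{k/64}}$. The same bound holds for polynomial
calculus over any field. No expansion is assumed, and the number of variables
is arbitrary. The result extends to formulas in which each pair of variables
lies in few clauses. In particular, the standard SAT encoding of van der
Waerden's theorem for progressions of length $k$ needs refutations of size
$2^{2^{\Omega(k)}}$, however long the coloured interval is.
\end{abstract}

\section{Introduction}

Resolution is the proof system behind clause-learning SAT solvers, and lower
bounds on the size of its refutations are lower bounds on their running
time~\cite{BKS04}. Most such bounds concern a particular family of formulas, or
formulas whose incidence graph is an expander~\cite{BW01}. The colouring
problems of arithmetic Ramsey theory do not fit this pattern. They have long
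been attacked with SAT solvers~\cite{DLMT04,KP08}, but they contain small dense
subformulas everywhere, and the number of variables at which they become
unsatisfiable is not even approximately known. They do have one simple
structural feature: two variables determine a clause, up to a few choices.

The purest form of this feature is linearity. A CNF formula is \emph{linear} if
any two distinct clauses share at most one variable, and \emph{weakly linear}
if they share at most one literal. The analogous hypergraphs were studied by
Erd\H{o}s and Lov\'asz~\cite{EL75}. Unsatisfiable linear $k$-CNF formulas exist
for every $k$~\cite{PSZ09,Sch07}, and Scheder~\cite{Sch10} showed that
$4k^24^k$ clauses on $2k^22^k$ variables suffice. He also proved that every
\emph{tree-like} resolution refutation of a weakly linear $k$-CNF formula has
at least $2^{2^{k/2-1}}$ leaves. His proof counts paths in the refutation. It
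says nothing about the size of a general refutation, where paths can merge, and
to our knowledge no doubly exponential bound has been obtained for general
resolution since. This paper has two aims:
\begin{enumerate}
\item We prove such a bound for general resolution, and for the stronger system
PCR (polynomial calculus with resolution).
\item We apply it to the SAT encodings of colouring problems.
\end{enumerate}

\begin{theorem}\label{thm:linear}
For all sufficiently large $k$, every resolution refutation of a linear $k$-CNF
formula has size at least $2^{2^{k/64}}$. The same holds for PCR over any
field.
\end{theorem}

An unsatisfiable formula on $n$ variables has a resolution refutation of size
less than $2^{n+1}$. So, by Scheder's construction, the least size of a
resolution refutation of a linear $k$-CNF formula is $2^{2^{\Theta(k)}}$.

Theorem~\ref{thm:linear} is a special case of a more flexible statement. For
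positive integers $b$ and $\Delta$, call a formula \emph{$(b,\Delta)$-sparse}
if any $b$ distinct variables occur together in at most $\Delta$ clauses.
Linear formulas are $(2,1)$-sparse, and weakly linear formulas are
$(2,4)$-sparse.

\begin{theorem}\label{thm:main}
For every $b\ge2$ there is a $k_0$ such that the following holds for all
$k\ge k_0$ and all $\Delta$. Every resolution refutation of a
$(b,\Delta)$-sparse $k$-CNF formula, and every PCR refutation of it over any
field, has size at least
\[
2^{q/\Delta},\qquad\text{where } q=2^{k/(8b^3)}.
\]
\end{theorem}

Some dependence on $\Delta$ is necessary, since the formula consisting of all
$2^k$ clauses on $k$ variables has a resolution refutation of size less than
$2^{k+1}$.

Two standard tools are unavailable here. First, sparse formulas need not
expand: $n$ variables can carry about $n^2/k^2$ clauses of a linear formula,
and a small partial assignment can start an arbitrarily long chain of unit
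propagations. Second, the size--width and size--degree
relations~\cite{BW01,IPS99} give nothing once the number of variables exceeds
the square of the width or degree, and we have no bound on that number.

We therefore work directly with a given short refutation. We draw a random
reference assignment and only ever deviate from it on a small set of variables.
Clauses which the reference assignment satisfies many times over can be
protected by forbidding further deviations on them. Only the remaining clauses
need repair. They are rare, and long chains of them do not arise near the lines
of the refutation. A potential function keeps the deviations from accumulating
inside a wide line.

Several ingredients come from earlier work. Repairing the bad parts of a random
assignment goes back to Beck~\cite{Beck91}, and exponential potentials to
Erd\H{o}s and Selfridge~\cite{ES73}. Adversary arguments~\cite{Pud00} and
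closure operations~\cite{ABRW04} are standard in proof complexity. For PCR we
use the reduction operators of Razborov~\cite{Raz98} and of Alekhnovich and
Razborov~\cite{AR03}; see also~\cite{MN15,CGP25}. Our contribution is a closure
that stays small without expansion, and that handles wide lines without a
restriction.

\section{Preliminaries}

\paragraph{\bf CNF Formulas.}
A \emph{clause} is a disjunction, and a \emph{term} is a conjunction, of
literals on distinct variables. We write $\var(\cdot)$ for the set of these
variables, and $\neg C$ for the term that negates a clause $C$. A
\emph{$k$-CNF formula} is a finite set of clauses with exactly $k$ literals
each. All variables come from a finite set $V$. We identify an
\emph{assignment} with the set $D\subseteq V$ of variables that it makes true.

Let $F$ be a $(b,\Delta)$-sparse $k$-CNF formula with $k\ge b\ge2$, and let
$X\subseteq V$. A clause $C\in F$ \emph{lies in} $X$ if $\var(C)\subseteq X$,
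and it is \emph{attached to} $X$ if $|\var(C)\cap X|\ge b$. Let $N(X)$ consist
of $X$ and all variables of clauses attached to $X$. At most
$\Delta\binom{|X|}{b}$ clauses are attached to $X$, so
\begin{equation}\label{eq:count}
|\{C\in F: C\text{ is attached to }X\}|\le\Delta|X|^b
\quad\text{and}\quad
|N(X)|\le k\Delta|X|^b.
\end{equation}
This is our only use of sparseness.

\paragraph{\bf Resolution.}
From $C_1\lor y$ and $C_2\lor\bar y$ one derives the \emph{resolvent}
$C_1\lor C_2$ on the variable $y$. A \emph{resolution refutation} of $F$ is a
sequence of clauses ending with the empty clause, each of which belongs to $F$
or is a resolvent of two earlier ones. Its \emph{size} is the number of clauses
in the sequence.

\paragraph{\bf Polynomial Calculus.}
Fix a field $\FF$ and regard each term as a $\{0,1\}$-valued function on
assignments. A \emph{line} is a nonempty $\FF$-linear combination of terms. A
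\emph{PCR refutation} of $F$ is a sequence of lines, each of which equals, as a
function,
\begin{itemize}
\item the term $\neg C$ for some $C\in F$, or
\item a linear combination of at most two earlier lines, or
\item the product of an earlier line and a literal.
\end{itemize}
The last line must be the constant function $1$. The \emph{size} is the total
number of terms in all lines. A refutation in the usual syntactic
form~\cite{CEI96,ABRW02} becomes one of this form, with no increase in size,
after removing exponents, monomials with complementary literals, and lines that
vanish identically. So our bounds apply to that form too.

For $A\subseteq V$ let $x^A$ be the conjunction of the variables in $A$. These
\emph{monomials} form a basis of the space of all functions from assignments
to~$\FF$.

\section{Satisfying a Sparse Formula Locally}\label{sec:local}

Throughout this section, $b\ge2$ is fixed, $k$ is large in terms of $b$, and
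$F$ is a $(b,\Delta)$-sparse $k$-CNF formula with $\Delta\le q=2^{k/(8b^3)}$.
Put
\[
L=\lceil 5q/\Delta\rceil\qquad\text{and}\qquad S=2^L,
\]
so that $L\ge5$ and $\Delta L\le6q$. We also fix a family $\cM$ of at most $S$
terms. In Section~\ref{sec:results} it will be read off from a refutation.

The construction has five steps. We calibrate the parameters, weigh the
variables against the wide terms of $\cM$, sample the reference assignment,
close small sets of variables, and finally move assignments from one closed
region to another.

\subsection{Calibrate}

Set
\begin{gather*}
m=68kL,\qquad t=k^2L^2,\qquad h=k\Delta(kt)^b,\qquad w=8Lh,\\
K=\Delta\bigl(2k\Delta(2w)^b\bigr)^b,\qquad p=2^{b-0.34k}.
\end{gather*}
Here $w$ is the threshold for a term to count as wide, and $h$ will bound the
number of variables repaired at one time. Note that $k\le h\le w$ and $m\le w$.

\begin{lemma}\label{lem:par}
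We have
\[
Kp\le\tfrac14,\qquad
\Delta(2w)^b\,2^{b-k/6}<1,\qquad
68Lw<e^k,\qquad
S(S+1)^m\le2^t.
\]
\end{lemma}

\begin{proof}
We have $\Delta w=8k^{3b+1}\Delta^2L^{2b+1}\le8k^{3b+1}(6q)^{2b+1}$. Since
$b\ge2$, we have $(2b+1)/(8b)\le5/16$ and $b+1\le b^2$. With implied constants
depending only on $b$, it follows that
\[
K\le(2k)^b(2\Delta w)^{b^2}\le k^{O(1)}2^{5k/16}
\quad\text{and}\quad
\Delta(2w)^b\le(2\Delta w)^b\le k^{O(1)}2^{5k/32}.
\]
As $5/16<0.34$, $5/32<1/6$ and $Lw\le(2w)^b$, the first three inequalities hold
for large $k$. Finally $\log_2\bigl(S(S+1)^m\bigr)\le(L+1)(m+1)\le138kL^2\le t$.
\qed
\end{proof}

\subsection{Weigh}

A term of $\cM$ is \emph{wide} if it has at least $w$ literals. For each wide
$M$ fix a set $T_M\subseteq\var(M)$ of exactly $w$ variables, and let
\[
\cT=\{T_M: M\in\cM\text{ is wide}\},\qquad
\cU=\{\var(M): M\in\cM,\ |\var(M)|\le w\}.
\]
Put $\lambda=2^{1/h}$. Then $\lambda-1\le1/h$ and $\lambda^{w/4}=S^2$. For
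$X\subseteq V$ and $y\in V$, define the \emph{potential} and the \emph{load} by
\[
\Phi(X)=\sum_{T\in\cT}\lambda^{|T\cap X|},\qquad
\ell_X(y)=\sum_{T\in\cT:\ y\in T}\lambda^{|T\cap X|}.
\]
Both are nondecreasing in $X$. Since $\lambda^h=2$, \emph{adding at most $h$
variables to $X$ at most doubles them}. Moreover,
\begin{equation}\label{eq:increment}
\Phi(X\cup\{y\})=\Phi(X)+(\lambda-1)\,\ell_X(y)\qquad\text{for }y\notin X.
\end{equation}

\begin{definition}
A variable $y$ is \emph{heavy for $X$} if $\ell_X(y)\ge S/L$. A set $D$ is
\emph{light} if its elements can be listed as $y_1,\dots,y_d$ so that
$\ell_{\{y_1,\dots,y_{i-1}\}}(y_i)\le2S/L$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:light}
Let $D$ be light. Then every subset of $D$ is light, and $|D\cap T|<w/4$ for
all $T\in\cT$. If $|D|\le w$, then $\Phi(D)\le17S$.
\end{lemma}

\begin{proof}
Deleting elements from the list cannot increase the loads, so subsets are
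light. If $|D|\le w$, then \eqref{eq:increment} gives
$\Phi(D)\le S+(w/h)(2S/L)=17S$. A subset of $D\cap T$ with $w/4$ elements would
be light and would have potential at least $\lambda^{w/4}=S^2>17S$, which is
impossible. \qed
\end{proof}

Thus the bound on the potential depends only on the variables currently in $D$,
however many insertions and deletions have led to it.

\subsection{Sample}

A \emph{seed} is a tuple $\sigma=(U,T_1,\dots,T_j)$ with $U\in\cU$,
$0\le j\le m$ and $T_1,\dots,T_j\in\cT$. By Lemma~\ref{lem:par} there are at
most $2^t$ seeds. For $Z\subseteq V$ put
\[
X_\sigma(Z)=N\bigl(U\cup N(Z)\bigr)\cup T_1\cup\dots\cup T_j.
\]
A \emph{$\sigma$-chain} is a sequence $C_1,\dots,C_r$ of clauses of $F$ with
the following property. Writing $Z_i=\var(C_1)\cup\dots\cup\var(C_i)$ and
$Z_0=\emptyset$, each $C_{i+1}$ is attached to $X_\sigma(Z_i)$ but not to $Z_i$.

If $|Z|\le kt$, then \eqref{eq:count} gives $|N(Z)|\le h$, and hence
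\[
|X_\sigma(Z)|\le k\Delta(2w)^b+mw\le2k\Delta(2w)^b.
\]
So at most $K$ clauses are attached to $X_\sigma(Z)$, and there are at most
$K^t$ $\sigma$-chains of length $t$.

Let $H_0$ be the set of variables that are heavy for $\emptyset$. Since
$\sum_y\ell_\emptyset(y)\le Sw$, we have $|H_0|\le Lw\le(2w)^b$. So at most $K$
clauses are attached to $H_0$.

None of these objects depends on an assignment. Given an assignment $\alpha$,
call a clause of $F$ \emph{fragile} if fewer than $k/6$ of its literals are
true under $\alpha$, and \emph{robust} otherwise.

\begin{lemma}\label{lem:sample}
There is an assignment $\alpha$ with the following properties.
\begin{description}
\item[(P1)] Each wide $M\in\cM$ has at least $w/4$ literals on variables of
$T_M$ that are false under $\alpha$.
\item[(P2)] For no seed $\sigma$ is there a $\sigma$-chain of $t$ fragile
clauses.
\item[(P3)] No fragile clause is attached to $H_0$.
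\end{description}
\end{lemma}

\begin{proof}
Choose $\alpha$ uniformly at random. By Hoeffding's inequality, (P1) fails with
probability at most $Se^{-w/8}=2^Le^{-Lh}\le1/4$.

Suppose that $C\in F$ is not attached to $Z$, and condition on the values of
$\alpha$ on $Z$. Choose $k-b$ literals of $C$ whose variables are outside $Z$.
If $C$ is fragile, then fewer than $k/6$ of them are true. The binary entropy
of $1/6$ is less than $0.66$, so this has conditional probability at most
\[
2^{-(k-b)}\sum_{i<k/6}\binom ki\le2^{b-0.34k}=p.
\]
Applying this to the clauses of a fixed chain of length $t$ in turn, we see
that all of them are fragile with probability at most $p^t$. Hence (P2) fails
with probability at most $2^t(Kp)^t\le2^{-t}\le1/4$. Finally, (P3) fails with
probability at most $Kp\le1/4$. \qed
\end{proof}

Fix such an $\alpha$. By exchanging some variables with their negations
throughout, we assume from now on that $\alpha$ \emph{makes every variable
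false}. This renaming preserves sparseness, and it maps refutations to
refutations of the same size. A clause is now robust exactly if it has at least
$k/6$ negative literals. Property (P1) and Lemma~\ref{lem:light} give the
following.

\begin{lemma}\label{lem:wide}
No light set contains all the variables that occur positively in a wide term
of $\cM$.
\end{lemma}

\subsection{Close}

We use two nested sets of variables. Inside $W$, an assignment may deviate from
$\alpha$. On $Q\setminus W$ it agrees with $\alpha$, and the next round of
repairs will not touch any variable of $Q$.

\begin{definition}
A pair $(W,Q)$ with $W\subseteq Q\subseteq V$ is \emph{closed} if
\begin{description}
\item[(C1)] every clause attached to $W$ lies in $Q$;
\item[(C2)] every fragile clause attached to $Q$ lies in $W$;
\item[(C3)] every variable that is heavy for $W$ belongs to $Q$.
\end{description}
It is \emph{small} if $|W|\le2w$ and the fragile clauses lying in $W$ have at
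most $h$ variables altogether.
\end{definition}

The asymmetry is essential: a robust clause attached to $Q$ but not to $W$
imposes no condition. By (P3), the pair $(\emptyset,H_0)$ is small and closed.

\begin{lemma}\label{lem:close}
Let $A\subseteq U\in\cU$ with $\Phi(A)\le34S$. Then there is a small closed
pair $(W,Q)$ with $A\subseteq W$ and $U\subseteq Q$.
\end{lemma}

\begin{proof}
We first cover $Y=\{y:\ell_A(y)\ge S/(2L)\}$ by at most $m$ members of $\cT$.
This is trivial if $Y$ is empty. Otherwise, draw $T\in\cT$ with probability
$\lambda^{|T\cap A|}/\Phi(A)$. Each $y\in Y$ belongs to $T$ with probability
$\ell_A(y)/\Phi(A)\ge1/(68L)$. As $|T|=w$, this implies $|Y|\le68Lw$. The
expected number of elements of $Y$ missed by $m=68kL$ independent draws is thus
at most $68Lw\,e^{-k}<1$. So there is a seed $\sigma=(U,T_1,\dots,T_j)$ with
$Y\subseteq T_1\cup\dots\cup T_j$.

Take a longest $\sigma$-chain of fragile clauses, possibly empty, and let $Z$
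be the set of its variables. By (P2) the chain has fewer than $t$ clauses, so
$|N(Z)|\le h$. Define
\[
W=A\cup N(Z),\qquad Q=X_\sigma(Z).
\]
Then $A\subseteq W$, $U\subseteq Q$ and $W\subseteq N(W)\subseteq Q$, which
proves (C1). A fragile clause attached to $Q$ is attached to $Z$, since it
would otherwise extend the chain. It therefore lies in $N(Z)$. This proves
(C2), and together with $|W|\le w+h$ it shows that the pair is small. Finally
$|W\setminus A|\le h$, so $\ell_W(y)\le2\ell_A(y)$ for all $y$. Every variable
that is heavy for $W$ thus belongs to $Y\subseteq Q$, which proves (C3). \qed
\end{proof}

\subsection{Move}

\begin{definition}
An assignment $D\subseteq W$ is \emph{valid for $W$} if
\begin{description}
\item[(V1)] $D$ is light;
\item[(V2)] $D$ satisfies every fragile clause that lies in $W$;
\item[(V3)] every robust clause of $F$ has a negative literal $\bar y$ with
$y\notin D$.
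\end{description}
The set of these assignments is denoted by $\Val(W)$.
\end{definition}

We have $\Val(\emptyset)=\{\emptyset\}$. If $(W,Q)$ is closed, then by (C2)
every $D\in\Val(W)$ satisfies all clauses of $F$ that lie in $Q$.

\begin{lemma}\label{lem:move}
Let $(W,Q)$ and $(W',Q')$ be small closed pairs. There is a set
$E\subseteq W'\setminus Q$ such that
\[
(D\cap W')\cup E\in\Val(W')\qquad\text{for all }D\in\Val(W).
\]
\end{lemma}

\begin{proof}
Let $P$ be the set of variables of the fragile clauses lying in $W'$, so that
$|P|\le h$. Choose $E$ uniformly at random among the subsets of $P\setminus Q$.
We ask for two things.
\begin{description}
\item[(i)] Each fragile clause that lies in $W'$ and is not attached to $Q$ has
a literal on a variable outside $Q$ that is true under the assignment $E$.
\item[(ii)] Each robust clause that is attached to $W'$ but not to $W$ has a
negative literal $\bar y$ with $y\notin W\cup E$.
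\end{description}
A clause as in (i) has at least $k-b$ variables in $P\setminus Q$, so it fails
with probability at most $2^{b-k}$. A clause as in (ii) has at least $k/6-b$
negative literals on variables outside $W$. These variables belong to $E$
independently, each with probability at most $1/2$, so the clause fails with
probability at most $2^{b-k/6}$. All clauses concerned are attached to $W'$, so
there are at most $\Delta(2w)^b$ of them. By Lemma~\ref{lem:par} we can fix an
$E$ for which (i) and (ii) hold.

Let $D\in\Val(W)$ and $D'=(D\cap W')\cup E$. We check the three conditions.

For (V1), list the light set $D\cap W'$ in a suitable order, followed by $E$ in
any order. A variable $y\in E$ is outside $Q$, so $\ell_W(y)<S/L$ by (C3). Its
predecessors in the list belong to $W\cup E$, and
$\ell_{W\cup E}(y)\le2\ell_W(y)<2S/L$. Hence $D'$ is light.

For (V2), let $C$ be a fragile clause lying in $W'$. If $C$ is attached to $Q$,
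then it lies in $W$ by (C2). In this case $D$ satisfies $C$, and $D'$ agrees
with $D$ on $W\cap W'$. If $C$ is not attached to $Q$, then $D'$ satisfies it
by (i), because $D'$ agrees with $E$ outside $Q$.

For (V3), let $C$ be robust. If $C$ is attached to $W$, then it lies in $Q$ by
(C1) and has no variable in $E$. The literal that witnesses (V3) for $D$ then
also does so for $D'$. If $C$ is attached to $W'$ but not to $W$, we use (ii).
If $C$ is not attached to $W'$, then one of its at least $k/6\ge b$ negative
literals is on a variable outside $W'$, and hence outside $D'$. \qed
\end{proof}

\section{Results}\label{sec:results}

We now prove Theorem~\ref{thm:main}. Theorem~\ref{thm:linear} is the case $b=2$
and $\Delta=1$. Every refutation has size at least $2$, so we may assume
$\Delta\le q$. Suppose, for a contradiction, that $F$ has a refutation of size
$s<2^{q/\Delta}$. Then $s^5\le S$, so Section~\ref{sec:local} applies to any
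family $\cM$ of at most $s^5$ terms.

\subsection{Resolution}

Let $\cM$ contain $\neg C$ for each clause $C$ of the refutation, and also
$\neg C\land y$ if $C$ is derived as a resolvent on $y$. These are at most $2s$
terms.

Call a clause $C$ of the refutation \emph{reachable} if there are a small
closed pair $(W,Q)$ with $\var(C)\subseteq Q$ and an assignment $D\in\Val(W)$
that falsifies $C$. The empty clause is reachable, using $(\emptyset,H_0)$. Let
$C$ be the first reachable clause, with witnesses $(W,Q)$ and $D$.

Since $D$ satisfies all clauses of $F$ lying in $Q$, the clause $C$ is not in
$F$. So it is a resolvent of two earlier clauses on some variable $y$. The
light assignment $D$ satisfies the term $\neg C$, so $C$ has fewer than $w$
literals by Lemma~\ref{lem:wide}. Thus $U=\var(C)\cup\{y\}$ belongs to $\cU$.
The set $A=D\cap\var(C)$ has $\Phi(A)\le17S$ by Lemma~\ref{lem:light}.

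Lemma~\ref{lem:close} gives a small closed pair $(W',Q')$ with $A\subseteq W'$
and $U\subseteq Q'$. Lemma~\ref{lem:move} gives an assignment
$D'=(D\cap W')\cup E\in\Val(W')$ with $E\cap Q=\emptyset$. Since
$\var(C)\subseteq Q$ and $A\subseteq W'$, the assignments $D$ and $D'$ agree on
$\var(C)$. So $D'$ falsifies $C$, and therefore one of its two premises. The
variables of that premise belong to $U\subseteq Q'$. The premise is thus
reachable, contrary to the choice of $C$. This proves Theorem~\ref{thm:main}
for resolution.

\subsection{Polynomial Calculus}

Let $\cM$ contain all terms of the refutation, and $\neg C$ for every clause
$C\in F$ that it uses. In addition, whenever a line containing a term $M$ is
multiplied by a literal on $y$, put into $\cM$ one term with variable set
$\var(M)\cup\{y\}$. These are at most $2s+s^2\le s^5$ terms.

Following~\cite{Raz98,AR03}, we construct a linear operator $R$ on functions
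that sends every line to $0$ and the constant $1$ to $1$. The construction
relies on the fact that the set $E$ in Lemma~\ref{lem:move} does not depend
on~$D$.

Fix a linear order $\prec$ on the subsets of $V$ that extends strict inclusion.
Call $B\subseteq W$ \emph{standard for $W$} if, as a function on $\Val(W)$, the
monomial $x^B$ is not a linear combination of the monomials $x^{B'}$ with
$B'\subseteq W$ and $B'\prec B$. The standard monomials form a basis of the
functions on $\Val(W)$. For a function $f$ that depends only on variables in
$W$, let $\NF_W(f)$ be the unique linear combination of standard monomials that
agrees with $f$ on $\Val(W)$.

\begin{lemma}\label{lem:nf}
Let $(W,Q)$ and $(W',Q')$ be small closed pairs with $W\subseteq W'$. If $f$
depends only on variables in $W$, then $\NF_{W'}(f)=\NF_W(f)$.
\end{lemma}

\begin{proof}
If $D\in\Val(W')$, then $D\cap W\in\Val(W)$, by the definition of validity and
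Lemma~\ref{lem:light}. So $\NF_W(f)$ agrees with $f$ on $\Val(W')$. It remains
to show that every $B$ that is standard for $W$ is standard for $W'$.

Suppose instead that $x^B=\sum_{B'}c_{B'}x^{B'}$ on $\Val(W')$, where the sum
is over sets $B'\subseteq W'$ with $B'\prec B$. By Lemma~\ref{lem:move} there
is a set $E\subseteq W'\setminus W$ such that $D\cup E\in\Val(W')$ for all
$D\in\Val(W)$. Evaluating at these assignments gives
\[
x^B=\sum_{B':\ B'\setminus W\subseteq E}c_{B'}\,x^{B'\cap W}
\qquad\text{on }\Val(W).
\]
Since $B'\cap W\preceq B'\prec B$, the set $B$ is not standard for $W$, a
contradiction. \qed
\end{proof}

Define $R(x^A)=\NF_W(x^A)$ if $A\subseteq W$ for some small closed pair
$(W,Q)$, and $R(x^A)=0$ otherwise. If $(W,Q)$ and $(W',Q')$ are small and
closed, then so is $(W\cap W',Q\cap Q')$, as one sees directly from the
definition. By Lemma~\ref{lem:nf}, the value $R(x^A)$ therefore does not depend
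on the choice of the pair. Extend $R$ linearly. For every small closed pair
$(W,Q)$ we then have
\begin{equation}\label{eq:local}
R(f)=\NF_W(f)\qquad\text{whenever $f$ depends only on variables in $W$.}
\end{equation}
The pair $(\emptyset,H_0)$ shows that $R(1)=1$.

\begin{lemma}\label{lem:mult}
Suppose that $A$ is not light, or that $A\cup\{y\}\subseteq U$ for some
$U\in\cU$. Then $R(y\cdot x^A)=R\bigl(y\cdot R(x^A)\bigr)$.
\end{lemma}

\begin{proof}
If $A$ is not light, then no valid assignment contains $A$. So $R$ sends both
$x^A$ and $x^{A\cup\{y\}}$ to $0$, and both sides vanish.

Otherwise $A$ is light and $|A|\le w$, so $\Phi(A\cup\{y\})\le2\Phi(A)\le34S$.
By Lemma~\ref{lem:close} there is a small closed pair $(W,Q)$ with
$A\cup\{y\}\subseteq W$. The functions $y\cdot x^A$ and $y\cdot\NF_W(x^A)$
depend only on variables in $W$, and they agree on $\Val(W)$. The claim follows
from \eqref{eq:local}. \qed
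\end{proof}

We show by induction that $R$ sends every line of the refutation to $0$.

Consider a line equal to $\neg C$ with $C\in F$. As $k\le h\le w$, we have
$\var(C)\in\cU$ and $\Phi(\var(C))\le2S$. By Lemma~\ref{lem:close}, the clause
$C$ lies in $W$ for some small closed pair $(W,Q)$. Then $\neg C$ vanishes on
$\Val(W)$, so $R(\neg C)=0$ by \eqref{eq:local}.

Linear combinations are handled by the linearity of $R$.

Finally, suppose that a line $f$ with $R(f)=0$ is multiplied by a literal on
$y$. Let $M$ be a term of $f$. It is a linear combination of monomials $x^A$ in
which $A\subseteq\var(M)$ contains all variables occurring positively in $M$.
If $M$ is wide, then no such $A$ is light, by Lemma~\ref{lem:wide}. If $M$ is
not wide, then $\var(M)\cup\{y\}\in\cU$. So Lemma~\ref{lem:mult} applies to all
these monomials, and by linearity
\[
R(y\cdot f)=R\bigl(y\cdot R(f)\bigr)=0,\qquad
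R(\bar y\cdot f)=R(f)-R(y\cdot f)=0.
\]
This completes the induction. For the last line it gives $R(1)=0$, a
contradiction. Theorem~\ref{thm:main} is proved.

\subsection{Colouring Problems}

The standard encoding of the two-colourability of a hypergraph has a variable
$x_v$ for each vertex $v$, and the two clauses $\bigvee_{v\in e}x_v$ and
$\bigvee_{v\in e}\bar x_v$ for each edge $e$. If any two edges share at most
one vertex, then this formula is $(2,2)$-sparse, and Theorem~\ref{thm:main}
applies.

\begin{corollary}
For large $k$, every resolution or PCR refutation of the two-colourability of a
linear $k$-uniform hypergraph has size at least $2^{2^{k/64-1}}$.
\end{corollary}

Let $F_{k,n}$ be this encoding for the hypergraph of $k$-term arithmetic
progressions in $\{1,\dots,n\}$. It is unsatisfiable exactly when $n$ is at
least the van der Waerden number $\vdw(2,k)$.

\begin{corollary}\label{cor:vdw}
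For large $k$ and every $n\ge\vdw(2,k)$, every resolution or PCR refutation of
$F_{k,n}$ has size at least $2^{2^{k/64}/k^2}$.
\end{corollary}

\begin{proof}
A progression through two given integers is determined by the positions that
they occupy in it. So there are at most $\binom k2$ such progressions, and
$F_{k,n}$ is $(2,k^2)$-sparse. \qed
\end{proof}

Consider a solver whose runs on unsatisfiable formulas translate into
resolution refutations with polynomial overhead. Plain clause learning is of
this kind~\cite{BKS04}, and so is clause learning applied at the leaves of a
splitting tree, as in cube-and-conquer~\cite{HKWB11}. By
Corollary~\ref{cor:vdw}, such a solver needs total time $2^{2^{\Omega(k)}}$ to
obtain \emph{any} upper bound on $\vdw(2,k)$ from this encoding.

The corollary measures size in terms of $k$. It is superpolynomial in the size
of $F_{k,n}$ when $n\le2^{2^{o(k)}}$, but we do not know whether $\vdw(2,k)$ is
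that small; compare the lower bound $k^{\Omega(k)}$ in~\cite{OAI26} with the
upper bound in~\cite{Gow01}. For Ramsey's theorem on graphs, where the
threshold is known up to a polynomial, Pudl\'ak~\cite{Pud12} proved a
resolution lower bound exponential in a power of the number of vertices.

\section{Conclusions}

We have shown that a single local condition, small overlap between clauses,
forces doubly exponential refutations in resolution and in polynomial calculus.
For linear formulas this is optimal up to the constant in the top exponent. We
have not tried to optimise that constant or the threshold $k_0$, and the bounds
say nothing about the values of $k$ within reach of current solvers. For
tree-like resolution, Scheder's constant $1/2$ remains better than our $1/64$.
His small formulas show that the constant is at most $1$, and it would be
interesting to know whether $2^{2^{(1-o(1))k}}$ is the truth.

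Our proof does not cover systems that introduce new variables, such as extended
resolution. Does some family of linear $k$-CNF formulas have refutations of
size $2^{O(k)}$ in such a system? The small unsatisfiable linear formulas
of~\cite{Sch10} are obtained by a counting argument, which offers no hint of a
short certificate for any one of them.

\end{document}
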